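\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\diag}{{\rm diag}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\depth}{{\rm depth}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\im}{{\rm im}}
\newcommand{\co}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Local cohomology of $G$-Schubert varieties]{Murphy's law for the local cohomology of $G$-Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let ${\bf X}$ be the wonderful compactification of an adjoint group $G$. The $G$-Schubert varieties in ${\bf X}$ are the closures of Lusztig's $G$-stable pieces. They are Frobenius split, but one of them, in type $G_2$, is known not to be normal. We prove that their local cohomology is universal. For each finite simplicial complex $\Sigma$ we construct a $G$-Schubert variety for $G=\PGL_n$, and a point on it, at which the lowest local cohomology modules vanish in the same pattern as those of the Stanley--Reisner ring of $\Sigma$, read in reverse order. Hence any finite pattern of vanishing occurs, a module can be nonzero in exactly a prescribed finite set of positive characteristics, and computing the Cohen--Macaulay defect is NP-hard. The method also produces closed Ekedahl--Oort strata with arbitrarily large Cohen--Macaulay defect.
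\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group of adjoint type over an algebraically closed field $k$, with Borel subgroup $B$ and wonderful compactification ${\bf X}$. If $V$ is the closure of a $B\times B$-orbit in ${\bf X}$, then $\diag(G)\cdot V$ is a closed irreducible subvariety, called a $G$-Schubert variety. These varieties are the closures of the $G$-stable pieces, which Lusztig \cite{L} introduced in order to extend the theory of character sheaves to ${\bf X}$; see \cite{He} and \cite[Sect.~8]{HT}.

The varieties $V$ are normal and Cohen--Macaulay in every characteristic \cite{HT2}. For $G$-Schubert varieties the known results point in two directions. He and Thomsen \cite{HT} proved that all of them are compatibly Frobenius split, and that nef line bundles on them have no higher cohomology. He and Lu \cite{HL} extended the splitting to their intersections with $B^-\times B$-orbit closures. On the other hand, \cite{HT} contains a non-normal example of type $G_2$, and its authors expected such behaviour to be widespread. This leaves the question of how singular a $G$-Schubert variety can be. In particular, one may ask whether its singularities are independent of the characteristic and accessible through the Weyl group, in the way that depth and local cohomology are for Schubert varieties.

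We measure a singularity by its local cohomology, and show that this is as complicated as the local cohomology of an arbitrary Stanley--Reisner ring. To a finite simplicial complex $\Sigma$ we attach a $G$-Schubert variety $Y$ for some $\PGL_n$, a point $y\in Y$ and an integer $c$ such that
$$H^{c-j}_y(\co_Y)\neq0\iff H^j_\fm(k[\Sigma])\ne0\qquad\text{for all }j\geq0 .$$
The combinatorial data defining $Y$ do not depend on $k$. This is Theorem \ref{main}, and it has the following consequences.
\begin{enumerate}
\item Starting at the depth, the local cohomology modules may vanish according to any prescribed finite pattern.
\item For each nonempty finite set of primes there is an example in which the module just above the depth is nonzero exactly in those characteristics.
\item Computing the difference between dimension and depth at a given point of a $G$-Schubert variety is NP-hard.
\end{enumerate}
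The proof identifies the singularities exactly. Each graph $\Gamma$ gives a $G$-Schubert variety which, up to smooth factors, is locally an explicit union of coordinate subspaces (Theorem \ref{model}). Each vertex of $\Gamma$ contributes a $2\times2$ matrix with two eigenlines, and each edge contributes a matrix whose kernel and image have to be adapted to the chosen eigenlines. The branches of the singularity correspond to the choices of eigenlines.

The reduction in Section \ref{second} is a version of the inductive step used by B\'edard and Lusztig to define the pieces \cite{L}. The cycles of linear maps in Section \ref{graph} are modelled on the band modules of Gelfand--Ponomarev and Kraft. The complex in Section \ref{top} is built from consistent partial assignments, like the graph in \cite{FGLSS}, and the splitting of its homology is of the kind studied for inflations in \cite{BWW}. The title refers to \cite{V}. Universality for all singularities, as in that paper, is excluded here by the Frobenius splitting.

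Our results do not classify the Cohen--Macaulay $G$-Schubert varieties. The depth itself is independent of the characteristic in our examples, and we do not know whether this is always so. We also do not address the question on normalizations raised in \cite[Sect.~11]{HT}.

The paper is arranged as follows. Section 2 fixes notation. Section 3 translates the local study of $G$-Schubert varieties into a problem about conjugation by a Levi subgroup. In Section 4 we construct the variety attached to a graph, and in Section 5 we compute the local cohomology of its local model. The main results are deduced in Section 6. Section 7 treats other types, shows that Serre's condition $(S_2)$ does not imply the Cohen--Macaulay property, and applies the method to Ekedahl--Oort strata.

\section{Notation}

The field $k$ is algebraically closed, of arbitrary characteristic. Varieties are reduced but may be reducible, and points are closed points.

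\subsection{Group setup}
Fix a maximal torus $T\subset B$. For a set $I$ of simple roots, $P\supset B$ is the corresponding parabolic subgroup, $P^-$ is its opposite, and $L=P\cap P^-$. Their unipotent radicals are $U_P$ and $U_P^-$. For $c\in P$ we write $c_L$ for its image in $L$. We put
$$B_L=B\cap L,\qquad B'=B_LU_P^- .$$
Thus $B'$ is a Borel subgroup of $G$.

The set $I$ determines a $G\times G$-orbit
$$O\simeq (G\times G)\times_{P^-\times P}L/Z(L)$$
in ${\bf X}$; see \cite[Sect.~6.1]{BK}. Let $h\in O$ be the class of the identity. The orbit map $G\times G\to O$ at $h$ is smooth, and
\begin{equation}\label{move}
(1,c)\cdot h=(c_L^{-1},1)\cdot h\qquad(c\in P).
\end{equation}
The fibre over $eP$ of the second projection $O\to G/P$ is $(G,1)\cdot h\simeq G/U_P^-Z(L)$.

\subsection{Smooth equivalence}\label{smooth}
Two pointed varieties are \emph{smoothly equivalent} if they are joined by a chain of smooth pointed morphisms, in either direction. A smooth morphism of relative dimension $d$ adjoins $d$ power series variables to the completed local ring. It therefore shifts by $d$ the set of degrees in which local cohomology is nonzero. It preserves Serre's conditions and the \emph{Cohen--Macaulay defect} $\dim-\depth$. Inverse images of reduced subschemes under smooth morphisms are reduced, so these inverse images can be determined on points.

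\subsection{Stanley--Reisner rings}\label{SR}
Let $\Sigma$ be a finite simplicial complex, $k[\Sigma]$ its Stanley--Reisner ring and $\fm$ the graded maximal ideal. All simplicial homology and cohomology has coefficients in $k$. Hochster's formula \cite[Thm.~5.3.8]{BH} gives
\begin{equation}\label{hoch}
H^j_\fm(k[\Sigma])\neq0\iff \tilde H^{j-|\tau|-1}(\lk_\Sigma\tau)\neq0\text{ for some face }\tau\in\Sigma .
\end{equation}
The empty face is allowed, and $\tilde H^{-1}(\{\emptyset\})=k$.

For $\tau=\emptyset$ the group on the right is $\tilde H^{j-1}(|\Sigma|)$. For $\tau\ne\emptyset$ it is $H^{j-1}(|\Sigma|,|\Sigma|\setminus x)$, where $x$ is an interior point of $\tau$. So the set of $j$ satisfying (\ref{hoch}) depends only on the space $|\Sigma|$ and on $k$.

\section{Reduction to conjugation by a Levi subgroup}

For a subset $N$ of $G$ we write
$$N^L=\bigcup_{\ell\in L}\ell N\ell^{-1}.$$
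If $N$ is closed and stable under conjugation by $B_L$, then $N^L$ is closed, because $L/B_L$ is complete.

\subsection{From the compactification to the group}

\begin{lem}\label{red1}
Let $N\subset G$ be closed, irreducible, and stable under left multiplication by $B$ and right multiplication by $B'$. Let $V$ be the closure of $(N,1)\cdot h$ in ${\bf X}$. Then $Y=\diag(G)\cdot V$ is a $G$-Schubert variety. For each $g\in N^L$, the pointed varieties $(Y,(g,1)\cdot h)$ and $(N^L,g)$ are smoothly equivalent.
\end{lem}
\begin{proof}
By (\ref{move}), the irreducible variety $V$ is $B\times B$-stable. There are finitely many $B\times B$-orbits in ${\bf X}$, so $V$ is an orbit closure.

The set $N$ is right stable under $U_P^-Z(L)\subset B'$. Hence $(N,1)\cdot h$ is closed in the fibre of $O\to G/P$ over $eP$, and its inverse image in $G$ is $N$. In particular $V\cap O=(N,1)\cdot h$.

Let $g\in G$. The point $(g,1)\cdot h$ lies in $Y$ if and only if $(cg,c)\cdot h\in V\cap O$ for some $c\in G$. Projection to $G/P$ forces $c\in P$. Write $c=u\ell$ with $u\in U_P$ and $\ell\in L$. By (\ref{move}) the condition becomes $u\ell g\ell^{-1}\in N$, that is, $\ell g\ell^{-1}\in N$.

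It follows that the smooth morphism
$$G\times G\to O,\qquad (c,g)\mapsto (cg,c)\cdot h,$$
pulls $Y\cap O$ back to $G\times N^L$. Finally, $Y\cap O$ is open in $Y$, as $Y\subset\overline O$.
\end{proof}

For $G=\PGL_n$ we replace all subgroups and subvarieties by their inverse images under the smooth morphism $\GL_n\to\PGL_n$. Lemma \ref{red1} then holds for $N\subset\GL_n$.

\subsection{A second reduction}\label{second}
Let $R\supset P$ and $R'\supset P^-$ be parabolic subgroups. Let $M$ and $M'$ be their Levi subgroups containing $L$, and let $U_R$ and $U_{R'}$ be their unipotent radicals. Assume that $y_0\in N_G(T)$ satisfies $y_0M'y_0^{-1}=M$. The coset $My_0=y_0M'$ is then stable under conjugation by $L$.

\begin{lem}\label{red2}
Let $N_0\subset My_0$ be closed, irreducible, and stable under left multiplication by $B\cap M$ and right multiplication by $B'\cap M'$. Let $N$ be the closure of $U_RN_0U_{R'}$. Then $N$ satisfies the assumptions of Lemma \ref{red1}. For each $g\in N_0^L$, the pointed varieties $(N^L,g)$ and $(N_0^L,g)$ are smoothly equivalent.
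\end{lem}
\begin{proof}
The parabolic subgroups $R$ and $R''=y_0R'y_0^{-1}$ have the common Levi subgroup $M$. Let $U_1$ be the intersection of $U_R$ with the unipotent radical opposite to $U_{R''}$. Then $U_R=U_1(U_R\cap U_{R''})$, and $M$ normalizes both factors. The big cell decomposition for $R''$ shows that multiplication is an isomorphism
$$U_1\times My_0\times U_{R'}\longrightarrow\Omega:=Ry_0R'.$$
The projection $\rho:\Omega\to My_0$ is smooth. It satisfies $\rho(rgr')=r_M\,\rho(g)\,r'_{M'}$ for $r\in R$ and $r'\in R'$, where the subscripts denote Levi components.

Thus $U_RN_0U_{R'}=\rho^{-1}(N_0)$. This set is irreducible, closed in $\Omega$, left $B$-stable and right $B'$-stable. The first assertion follows.

Conjugation by $L$ preserves $\Omega$ and commutes with $\rho$. Therefore $N^L\cap\Omega=\rho^{-1}(N_0^L)$. This is open in $N^L$, because $N^L\subset\overline\Omega$ and the double coset $\Omega$ is open in its closure.
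\end{proof}

\section{The $G$-Schubert variety of a graph}\label{graph}

Let $\Gamma$ be a finite graph without loops, with vertex set $\mathcal V$ and edge set $E\neq\emptyset$. Parallel edges are allowed. Orient the edges, and write $t(e)$ and $q(e)$ for the initial and final vertex of $e$.

\subsection{The complex of assignments}
Let $\Delta_\Gamma$ be the simplicial complex on $E\times\{1,2\}^2$ whose facets are the sets
$$F_x=\{\,(e,x(t(e)),x(q(e)))\ :\ e\in E\,\},\qquad x:\mathcal V\to\{1,2\}.$$
For $E'\subset E$, let $\mathcal V(E')$ be the set of endpoints of edges in $E'$. A face of $\Delta_\Gamma$ is the same as a subset $E'\subset E$ together with a map $\mathcal V(E')\to\{1,2\}$. The variety $S_\Gamma=\Spec\,k[\Delta_\Gamma]$ has pure dimension $|E|$.

Let $\kappa_1,\kappa_2$ be the coordinate lines of $k^2$. The $2\times 2$ matrices which kill $\kappa_i$ and have image in $\kappa_j$ form a coordinate line in the space of matrices, and each of the four coordinate lines arises once. Hence $S_\Gamma$ is the variety of tuples $(z_e)_{e\in E}$ of $2\times2$ matrices for which there is an $x:\mathcal V\to\{1,2\}$ with
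\begin{equation}\label{S}
z_e\,\kappa_{x(t(e))}=0,\qquad \im\, z_e\subset\kappa_{x(q(e))}\qquad(e\in E).
\end{equation}

\subsection{The group data}
Each edge $e$ has two half-edges, $e^-$ at $t(e)$ and $e^+$ at $q(e)$. Choose a permutation $\sigma$ of the half-edges whose cycles are the sets of half-edges at the non-isolated vertices. For each half-edge $\eta$ take two copies $A_\eta$ and $C_\eta$ of $k^2$. Number the edges $e_1,\dots,e_m$, put $n=8m$, and identify $k^n$ with the sum of these blocks in the order
$$A_{e_1^+},A_{e_1^-},\dots,A_{e_m^+},A_{e_m^-},\ C_{e_1^-},C_{e_1^+},\dots,C_{e_m^-},C_{e_m^+}.$$

Let $B\subset\GL_n$ be the upper triangular group, and let $L$ be the block diagonal group. Then $B'$ is the stabilizer of the complete flag which takes the blocks in the reverse order and uses the standard flag inside each block. Put
\begin{align*}
M&=\prod_\eta\GL(A_\eta)\times\prod_e\GL(C_{e^-}\oplus C_{e^+}),\\
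M'&=\prod_e\GL(A_{e^-}\oplus A_{e^+})\times\prod_\eta\GL(C_\eta),
\end{align*}
and let $R=MP$ and $R'=M'P^-$. Let $y_0$ be the permutation matrix which maps $A_\eta$ to $C_\eta$ and $C_\eta$ to $A_{\sigma\eta}$ by the identity of $k^2$. Then $y_0M'y_0^{-1}=M$. The chosen order of the blocks also gives
\begin{equation}\label{borel}
y_0(B'\cap M')y_0^{-1}=B\cap M .
\end{equation}

An element of $My_0$ is a collection of isomorphisms $c_\eta:C_\eta\to A_{\sigma\eta}$ and
$$m_e=\begin{pmatrix}a_{e^-}&f_e\\ z_e&a_{e^+}\end{pmatrix}:A_{e^-}\oplus A_{e^+}\longrightarrow C_{e^-}\oplus C_{e^+}.$$
A \emph{system of lines} is a choice of lines $\lambda_\eta\subset A_\eta$ and $\mu_\eta\subset C_\eta$. We call it \emph{adapted} to $(m_e,c_\eta)$ if
$$c_\eta\mu_\eta=\lambda_{\sigma\eta},\qquad m_e\lambda_{e^-}=\mu_{e^-},\qquad m_e(A_{e^-}\oplus\lambda_{e^+})=C_{e^-}\oplus\mu_{e^+}$$
for all $\eta$ and $e$. In terms of the blocks, this says
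\begin{equation}\label{adapted}
c_\eta\mu_\eta=\lambda_{\sigma\eta},\qquad a_\eta\lambda_\eta\subset\mu_\eta,\qquad z_e\lambda_{e^-}=0,\qquad \im\,z_e\subset\mu_{e^+}.
\end{equation}

Let $N_0\subset My_0$ consist of the elements to which the standard system, with all lines equal to $\kappa_1$, is adapted. Then $N_0=Qy_0$ for a parabolic subgroup $Q$ of $M$ containing $B\cap M$. By (\ref{borel}), $N_0$ satisfies the assumptions of Lemma \ref{red2}. We let $Y_\Gamma$ be the $G$-Schubert variety for $\PGL_n$ obtained from Lemmas \ref{red2} and \ref{red1}.

This variety has an explicit description. Let $s$ be the product, over all $e$, of the transpositions exchanging the second basis vector of $C_{e^-}$ with the first basis vector of $C_{e^+}$. Then $Q$ is the closure of $(B\cap M)s(B\cap M)$. Hence
\begin{equation}\label{explicit}
Y_\Gamma=\diag(G)\cdot\overline{(Bw,B)\cdot h},\qquad w=sy_0 .
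\end{equation}
The data $n$, $I$ and $w$ do not depend on $k$.

\subsection{The local model}

\begin{thm}\label{model}
There is a point $y\in Y_\Gamma$ such that $(Y_\Gamma,y)$ is smoothly equivalent to $(S_\Gamma,0)$.
\end{thm}
\begin{proof}
The group $L$ acts transitively on systems of lines. So $N_0^L$ is the set of elements of $My_0$ which admit an adapted system.

At each non-isolated vertex $v$ choose a half-edge $\eta_v$. Let $\mathcal T$ be the variety of tuples $d=(d_v)$ of invertible diagonal $2\times2$ matrices with distinct diagonal entries. For $d\in\mathcal T$ and tuples of matrices $f=(f_e)$ and $z=(z_e)$, let $g(d,f,z)$ be the element with these blocks $f_e$ and $z_e$, and with
$$a_\eta=1\ \text{ for all }\eta,\qquad c_{\eta_v}=d_v,\qquad c_\eta=1\ \text{ for the other }\eta .$$
On the open set where all $m_e$ are invertible, define
$$\theta(\ell,d,f,z)=\ell\,g(d,f,z)\,\ell^{-1}\in My_0\qquad(\ell\in L).$$

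We claim that $\theta$ is smooth. The blocks $a_\eta$ and $c_\eta$ of its value depend only on $(\ell,d)$. For fixed $\ell$, the other blocks depend on $(f,z)$ through a linear isomorphism. So it suffices to prove that $(\ell,d)\mapsto(a_\eta,c_\eta)_\eta$ is smooth, and this can be checked one vertex at a time.

At a vertex $v$, the maps $a_\eta$ and $c_\eta$ form a cycle of isomorphisms. Send such a cycle to its composite, based at $A_{\sigma\eta_v}$. This is a principal bundle over $\GL_2$, whose group is the product of the general linear groups of the other blocks in the cycle. We are thus reduced to the map $(\ell,d_v)\mapsto\ell d_v\ell^{-1}$ into $\GL_2$. Its differential is surjective in every characteristic, since the eigenvalues of $d_v$ are distinct. This proves the claim.

Now apply (\ref{adapted}) to $g(d,f,z)$. The first two conditions say that all the lines at a vertex $v$ coincide and are stable under $d_v$. So they equal $\kappa_{x(v)}$ for some $x(v)\in\{1,2\}$. The last two conditions then become (\ref{S}). Consequently $\theta^{-1}(N_0^L)$ is an open subset of
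$$L\times\mathcal T\times\{f\}\times S_\Gamma,$$
where $\{f\}$ denotes the affine space of all tuples $f$. It contains $(1,d,0,0)$ for every $d\in\mathcal T$. Hence $(N_0^L,g(d,0,0))$ is smoothly equivalent to $(S_\Gamma,0)$. By Lemmas \ref{red1} and \ref{red2} we may take $y=(g(d,0,0),1)\cdot h$.
\end{proof}

The relative dimensions of all smooth maps used above are independent of $k$. Hence so is $\dim Y_\Gamma$.

\section{Local cohomology of the model}\label{top}

Put $\nu=|\mathcal V|$. Let $\Sigma_\Gamma$ be the \emph{independence complex} of $\Gamma$. Its faces are the subsets of $\mathcal V$ which do not contain both endpoints of any edge. A subset of $\mathcal V$ is a \emph{vertex cover} if it meets every edge, or equivalently if its complement is a face of $\Sigma_\Gamma$.

\begin{lem}\label{homology}
For every integer $i$,
$$\tilde H_{i-1}(\Delta_\Gamma)\simeq\bigoplus_{\tau\in\Sigma_\Gamma}\tilde H^{\,\nu-i-|\tau|-1}(\lk_{\Sigma_\Gamma}\tau).$$
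\end{lem}
\begin{proof}
Let $D$ be the vector space with basis $\delta_1,\delta_2$. Index the augmented chain complex of $\Delta_\Gamma$ by the cardinality of faces. Its terms are
$$\mathcal C_i=\bigoplus_{E'\subset E,\ |E'|=i}\ \bigotimes_{v\in\mathcal V(E')}D,$$
and $H_i(\mathcal C)=\tilde H_{i-1}(\Delta_\Gamma)$. The differential deletes an edge, with the usual sign. At each vertex which ceases to be an endpoint, it applies the linear form $\delta_1,\delta_2\mapsto1$.

Use instead the basis $\delta_1$, $\epsilon=\delta_2-\delta_1$ of $D$. The linear form sends $\delta_1$ to $1$ and $\epsilon$ to $0$. So $\mathcal C$ is a direct sum of complexes $\mathcal C^S$, where $S\subset\mathcal V$ is the set of vertices carrying $\epsilon$. The complex $\mathcal C^S$ has one basis vector for each $E'$ with $S\subset\mathcal V(E')$.

The complex $\mathcal C^\emptyset$ is the augmented chain complex of the full simplex on $E$, and is acyclic. For $S\neq\emptyset$, the complex $\mathcal C^S$ is its quotient by the augmented chain complex of
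$$K_S=\{E'\subset E: S\not\subset\mathcal V(E')\}.$$
Hence $H_i(\mathcal C^S)=\tilde H_{i-2}(K_S)$.

The complex $K_S$ is the union, over $v\in S$, of the full simplices on the sets of edges avoiding $v$. All nonempty intersections of these are simplices. By the nerve theorem \cite[Thm.~10.6]{Bj}, $K_S$ has the same reduced homology as
$$\mathcal N_S=\{S'\subset S: S'\text{ is not a vertex cover}\}.$$
This remains true when $K_S=\{\emptyset\}$, for then $\mathcal N_S=\{\emptyset\}$ as well.

If $S$ is not a vertex cover, then $\mathcal N_S$ is the full simplex on $S$, and $\mathcal C^S$ is acyclic. If $S$ is a vertex cover, then $S\ne\emptyset$, and $\tau=\mathcal V\setminus S$ is a face of $\Sigma_\Gamma$. A subset $S'\subset S$ lies in $\mathcal N_S$ exactly when $S\setminus S'\notin\lk_{\Sigma_\Gamma}\tau$. So $\mathcal N_S$ is the Alexander dual of this link on the ground set $S$. Combinatorial Alexander duality \cite{BT} gives
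$$\tilde H_{i-2}(\mathcal N_S)\simeq\tilde H^{|S|-i-1}(\lk_{\Sigma_\Gamma}\tau).$$
Since $|S|=\nu-|\tau|$, the lemma follows by summing over $S$.
\end{proof}

Call $\Gamma$ \emph{thick} if any two adjacent vertices are joined by more than $\nu$ edges. Any graph can be made thick by repeating its edges, and this does not change $\Sigma_\Gamma$.

\begin{prop}\label{reflect}
Let $\Gamma$ be thick. For every integer $i\leq\nu$,
$$H^i_\fm(k[\Delta_\Gamma])\neq0\iff H^{\nu-i}_\fm(k[\Sigma_\Gamma])\neq0 .$$
\end{prop}
\begin{proof}
Let $F$ be a nonempty face of $\Delta_\Gamma$ whose link has nonzero reduced cohomology. Then $F$ assigns values to both endpoints of some edge $e$. For each edge $e'$ with the same endpoints, these values determine an element of $\{e'\}\times\{1,2\}^2$ which belongs to every facet containing $F$. If this element were not in $F$, the link would be a cone. Therefore $|F|>\nu$, and $F$ contributes to (\ref{hoch}) only in degrees greater than $\nu$.

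For $i\le\nu$ it follows that $H^i_\fm(k[\Delta_\Gamma])\ne0$ if and only if $\tilde H_{i-1}(\Delta_\Gamma)\neq0$. Now use Lemma \ref{homology}, and apply (\ref{hoch}) to $\Sigma_\Gamma$.
\end{proof}

\section{Conclusions}

\begin{thm}\label{main}
Let $\Sigma$ be a finite simplicial complex with at least two vertices. There are integers $n$ and $c$, a set $I$ of simple roots of $G=\PGL_n$, and a permutation $w\in S_n$ with the following property. Over every algebraically closed field $k$, the $G$-Schubert variety $Y=\diag(G)\cdot\overline{(Bw,B)\cdot h}$ has a point $y$ such that
$$H^{c-j}_y(\co_Y)\neq0\iff H^j_\fm(k[\Sigma])\neq0\qquad\text{for all }j\geq0.$$
In particular, $\depth\,\co_{Y,y}=c-\dim k[\Sigma]$.
\end{thm}
\begin{proof}
By Section \ref{SR} we may replace $\Sigma$ by its barycentric subdivision. This is a flag complex, and it is not a simplex. Join each pair of its non-adjacent vertices by $\nu+1$ edges, where $\nu$ is the number of vertices. The resulting graph $\Gamma$ is thick, has $E\ne\emptyset$, and satisfies $\Sigma_\Gamma=\Sigma$.

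Take $Y=Y_\Gamma$, and take $y$ as in Theorem \ref{model}. By that theorem and Section \ref{smooth}, the local cohomology of $Y$ at $y$ is nonzero in degree $i+\dim Y-|E|$ exactly when $H^i_\fm(k[\Delta_\Gamma])\neq0$. So the assertion follows from Proposition \ref{reflect}, with
$$c=\dim Y-|E|+\nu .$$
The formula for the depth holds because the highest nonzero local cohomology module of $k[\Sigma]$ lies in degree $\dim k[\Sigma]$.
\end{proof}

\begin{cor}
Let $r\geq0$, and let $\mathcal D\subset\{0,\dots,r\}$ contain $0$. There is a $G$-Schubert variety $Y$, with a point $y$ of depth $b$, such that for $0\leq a\leq r$
$$H_y^{b+a}(\co_Y)\neq0\iff a\in\mathcal D .$$
\end{cor}
\begin{proof}
Enlarge $r$ by one and add the new value of $r$ to $\mathcal D$. It suffices to treat this case, so we may assume $r\in\mathcal D$. Let $\Sigma$ triangulate the disjoint union of the spheres $S^{r-a}$ for $a\in\mathcal D$. By Section \ref{SR}, $H^j_\fm(k[\Sigma])\neq0$ exactly for $j=r+1-a$ with $a\in\mathcal D$. Indeed, the disconnectedness of $\Sigma$ contributes only $j=1$, which is already accounted for by $a=r$. Apply Theorem \ref{main}, noting that $b=c-r-1$.
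\end{proof}

\begin{cor}
Let $\mathcal P$ be a nonempty finite set of primes. There are data $(n,I,w)$ and an integer $b$ such that, over every algebraically closed field $k$, the associated $G$-Schubert variety $Y$ has a point $y$ of depth $b$ with
$$H^{b+1}_y(\co_Y)\neq0\iff{\rm char}\,k\in\mathcal P .$$
\end{cor}
\begin{proof}
Attach a disc to a circle by the covering map of degree $\prod_{p\in\mathcal P}p$, and let $\Sigma$ be a triangulation of the resulting space. Then $\dim k[\Sigma]=3$. The link of every point is a connected graph, so the points of $|\Sigma|$ contribute to (\ref{hoch}) only for $j=3$. Therefore $H^2_\fm(k[\Sigma])\neq0$ if and only if $H^1(|\Sigma|)\ne0$, which holds if and only if ${\rm char}\,k\in\mathcal P$. Apply Theorem \ref{main}, with $b=c-3$.
\end{proof}

\begin{cor}
The following problem is NP-hard. The input consists of $n$, $I$, a permutation $w\in S_n$ in one-line notation, and a matrix $g\in\GL_n(\mathbb Q)$ such that $y=(g,1)\cdot h$ lies on $Y=\diag(G)\cdot\overline{(Bw,B)\cdot h}$. The output is the Cohen--Macaulay defect of $Y$ at $y$, over $\overline{\mathbb Q}$.
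\end{cor}
\begin{proof}
Given a simple graph with $\nu$ vertices and at least one edge, repeat each edge $\nu+1$ times to obtain $\Gamma$. The data (\ref{explicit}) and the matrix $g(d,0,0)$, with $d_v=\diag(1,2)$, can be computed in polynomial time.

The dimension of $k[\Sigma_\Gamma]$ is the largest size of an independent set. By Proposition \ref{reflect}, the depth of $k[\Delta_\Gamma]$ is therefore the smallest size $\beta$ of a vertex cover. By Theorem \ref{model}, the defect at $y$ is $|E|-\beta$. Computing $\beta$ is NP-hard \cite{Ka}.
\end{proof}

\section{Generalizations}

\subsection{Other types}

\begin{prop}
Let $G$ be an adjoint group whose Dynkin diagram has a subdiagram of type $A_{n-1}$. Every singularity constructed above for $\PGL_n$ occurs, up to smooth equivalence, on a $G$-Schubert variety for $G$.
\end{prop}
\begin{proof}
Let $M$ be the Levi subgroup given by the subdiagram, and regard $I$ as a set of simple roots of $M$. As $G$ is adjoint, the centre of $M$ is a torus, and the quotient map $M\to\PGL_n$ is smooth. Let $N_0\subset M$ be the inverse image of the variety $N$ used for $\PGL_n$ in Lemma \ref{red1}. Apply Lemma \ref{red2} in $G$, with $M'=M$ and $y_0=1$, and then Lemma \ref{red1}.
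\end{proof}

In particular, the results of Section 6 hold in each of the four classical series.

\subsection{Serre's condition}
The failure of the Cohen--Macaulay property is not always detected by $(S_2)$.

\begin{prop}
There is a $G$-Schubert variety for $\PGL_{12}$ with a local ring which satisfies $(S_2)$ and is not Cohen--Macaulay.
\end{prop}
\begin{proof}
Take six copies of $k^2$ in the order $A_+,A_0,A_-,C_-,C_0,C_+$, and let $L$ be block diagonal. Let $M$ be obtained from $L$ by merging the three blocks $C_\eta$, and $M'$ by merging the three blocks $A_\eta$. Let $y_0$ exchange $A_\eta$ and $C_\eta$. An element of $My_0$ consists of isomorphisms $c_\eta:C_\eta\to A_\eta$ and
$$m=\begin{pmatrix}a_-&*&*\\ z&a_0&*\\ z'&u&a_+\end{pmatrix}:A_-\oplus A_0\oplus A_+\longrightarrow C_-\oplus C_0\oplus C_+ .$$
For lines $\lambda_\pm\subset A_\pm$ and $\mu_\pm\subset C_\pm$, impose the closed conditions
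\begin{gather*}
c_\pm\mu_\pm=\lambda_\pm,\qquad m\lambda_-=\mu_-,\qquad m(A_-\oplus A_0\oplus\lambda_+)=C_-\oplus C_0\oplus\mu_+,\\
m(A_-)\subset C_-\oplus C_0,\qquad m(A_-\oplus A_0)\supset C_- .
\end{gather*}
For the standard lines, these are stable under left multiplication by $B\cap M$ and right multiplication by $B'\cap M'$.

The open set where $a_-,a_0,a_+$ are invertible is stable under conjugation by $L$. On this set the conditions read
$$c_\pm\mu_\pm=\lambda_\pm,\quad a_\pm\lambda_\pm=\mu_\pm,\quad z\lambda_-=0,\quad\im\,u\subset\mu_+,\quad z'=0,\quad ua_0^{-1}z=0.$$
For the standard lines they define an irreducible variety, since the last equation is a quadric of rank four. Let $N_0$ be its closure. This is an irreducible component of the full solution set, so it satisfies the assumptions of Lemma \ref{red2}.

Now argue as in Theorem \ref{model}, normalizing $a_\eta=1$, taking $c_\pm$ diagonal with distinct eigenvalues, and leaving $c_0$ arbitrary. We obtain a singularity smoothly equivalent to the origin in
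$$S=\left\{(u,z)\ :\ \begin{array}{l}u\text{ has at most one nonzero row},\\ z\text{ has at most one nonzero column, and }uz=0\end{array}\right\}.$$
Each of the four components of $S$ has coordinate ring
$$\Lambda=k[u_1,u_2,z_1,z_2]/(u_1z_1+u_2z_2).$$
Restriction to the components, followed by alternating restriction to their intersections, gives a complex
$$0\to k[S]\to\Lambda^{\oplus4}\to k[u_1,u_2]^{\oplus2}\oplus k[z_1,z_2]^{\oplus2}\to k\to0 .$$

We check exactness in each bidegree with respect to $(u,z)$. If both degrees are positive, the first map is an isomorphism and the later terms vanish. If exactly one degree is positive, we get a sum of copies of $0\to k\to k^2\to k\to0$. In bidegree $(0,0)$ we get the augmented cellular cochain complex of a square.

The three terms after $k[S]$ are Cohen--Macaulay modules of dimensions $3$, $2$ and $0$. Hence $k[S]$ has dimension $3$ and depth $2$ at the origin, and it is Cohen--Macaulay elsewhere.
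\end{proof}

\subsection{Ekedahl--Oort strata}
Twisting the conjugation by Frobenius leads to the zip strata of \cite{PWZ}. See \cite{Ko} for earlier work on the normalization of their closures.

Let $k=\overline{\mathbb F}_p$ and $d\geq1$, and let $H$ be the Weil restriction of $\GL_4$ from $\mathbb F_{p^d}$ to $\mathbb F_p$. Over $k$ we have $H=\prod_{i\in\mathbb Z/d}\GL_4$, with Frobenius $\varphi(g)_i=g_{i-1}^{(p)}$. Let $P=LU_P$ be block upper triangular of type $(2,2)$ in every factor. The zip group
$$\mathcal E=\{(u\ell,u^-\varphi(\ell)):\ u\in U_P,\ u^-\in U_P^-,\ \ell\in L\}$$
acts on $H$ by $(x,x')\cdot g=xgx'^{-1}$. It has finitely many orbits \cite{PWZ}.

\begin{prop}\label{zip}
Some $\mathcal E$-orbit closure in $H$ has Cohen--Macaulay defect $d-1$ at one of its points.
\end{prop}
\begin{proof}
In each factor, let $y_0$ exchange the two blocks, and let $Q$ be the stabilizer of the flag $\langle e_1\rangle\subset\langle e_1,e_2,e_3\rangle$. The variety $N=Qy_0$ is left $B$-stable and right $B'$-stable. Therefore
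$$Y=\bigcup_{\ell\in L}\ell N\varphi(\ell)^{-1}$$
is closed, irreducible and $\mathcal E$-stable. So it is an orbit closure.

Write $g_i=\left(\begin{smallmatrix}f_i&a_i\\ b_i&z_i\end{smallmatrix}\right)$. Then $g\in Y$ if and only if there are lines $\lambda_i,\mu_i\subset k^2$ such that
$$a_i\mu_{i-1}^{(p)}\subset\lambda_i,\qquad b_i\lambda_{i-1}^{(p)}\subset\mu_i,\qquad z_i\mu_{i-1}^{(p)}=0,\qquad\im\,z_i\subset\mu_i .$$
Let $g(f,z)$ be the element with $a_i=b_i=1$. The Lang map $L\to Ly_0$, $\ell\mapsto\ell y_0\varphi(\ell)^{-1}$, is \'etale. Hence so is $(\ell,f,z)\mapsto\ell\,g(f,z)\,\varphi(\ell)^{-1}$.

For $g(f,z)$, the first two conditions become $\lambda_i=\mu_{i-1}^{(p)}$ and $\mu_i=\lambda_{i-1}^{(p)}$. This system has finitely many solutions. It has at least two, since all lines may be taken equal to $\kappa_1$, or all equal to $\kappa_2$. A solution is determined by any one of its pairs $(\lambda_i,\mu_i)$.

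For a given solution, each $z_i$ ranges over the line of matrices which kill $\lambda_i$ and have image in $\mu_i$. Different solutions give different lines for every $i$. Thus $(Y,y_0)$ is smoothly equivalent to the origin in a union of at least two $d$-dimensional linear spaces, any two of which meet only at the origin. This union is reduced and has disconnected punctured spectrum, so its depth at the origin is $1$ \cite{Ha}.
\end{proof}

\begin{cor}
Closed Ekedahl--Oort strata of unitary Shimura varieties have arbitrarily large Cohen--Macaulay defect.
\end{cor}
\begin{proof}
Choose a CM field whose totally real subfield has degree $d$, with $p$ inert in that subfield and split in the quadratic extension. Take the PEL Shimura variety of a rank four hermitian space with signature $(2,2)$ at every real place, with hyperspecial level at $p$. Its group modulo $p$ is $\mathbb G_m\times H$.

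The special fibre maps smoothly and surjectively to the associated stack of zips \cite{VW,Zh}. The closed Ekedahl--Oort strata are the inverse images of the orbit closures. The factor $\mathbb G_m$ contributes only the classifying stack of $\mathbb F_p^\times$, and the other factor is $[\mathcal E\backslash H]$. Apply Proposition \ref{zip}.
\end{proof}

\end{document}
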